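\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\tH}{\widetilde H}
\newenvironment{prf}{\noindent{\it Proof\/}:}{$\;\square$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title[Factors of automorphy of $\SL(n,\Z)\ltimes\Z^n$]
{The elliptic gamma function and the factors of automorphy of
$\SL(n,\Z)\ltimes\Z^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felder and Varchenko attached to the elliptic gamma function a
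non-trivial factor of automorphy of $\SL(3,\Z)\ltimes\Z^3$. We show
that the group of all classes of such factors is $\Z\oplus(\Z/2)^3$,
and that their class generates the free part. We prove the
corresponding classification for every subgroup of finite index in
$\SL(n,\Z)\ltimes\Z^n$, $n\geq3$. We also classify arbitrary
holomorphic factors of automorphy of the full group, up to those that
depend on the periods alone. In particular, modulo pull-backs from the
base, the Brauer group of the universal triptic curve is
$\Z\oplus\Z/2$, with free part generated by the gamma gerbe.
\end{abstract}

\maketitle

\section{Introduction}

The elliptic gamma function of Ruijsenaars,
\[
\Gamma(z,\tau,\sigma)=\prod_{j,k\geq0}
\frac{1-e^{2\pi i((j+1)\tau+(k+1)\sigma-z)}}
{1-e^{2\pi i(j\tau+k\sigma+z)}}\,,
\]
satisfies identities governed by the group $G_3=\SL(3,\Z)\ltimes\Z^3$,
which acts projectively on $(z:\tau:\sigma:1)$. The multipliers in
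these identities belong to the group $M$ of functions $\exp(2\pi if)$
with $f\in\Q(\tau,\sigma)[z]$. We determine which other systems of
multipliers exist.

We use the language of Felder and Varchenko \cite[Sect.~7]{FV}. Let
$N$ be the group of nowhere vanishing holomorphic functions on dense
open sets, two functions being identified if they agree on their common
domain. An {\em automorphic form of degree $1$} is a $1$-cocycle of
$G_3$ with values in $N/M$. Its {\em type} is its image in
$H^2(G_3,M)$, the group of classes of factors of automorphy. The
exponential sequence gives a Chern class map
$c_1:H^2(G_3,M)\to H^3(G_3,\Z)$. Theorem 7.2 of \cite{FV} produces
from $\Gamma$ an automorphic form of degree $1$. Its type $[\phi]$ is
non-trivial, because $c_1[\phi]$ restricts to a generator of
$H^3(\Z^3,\Z)$. We prove that $[\phi]$ accounts for all of
$H^2(G_3,M)$, apart from signs.

\begin{thm}\label{t-main}
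\begin{enumerate}
\item[(i)] $H^2(G_3,M)=\Z\,[\phi]\oplus(\Z/2)^3$. The torsion classes
are represented by cocycles with values $\pm1$.
\item[(ii)] Each of these classes is the type of an automorphic form of
degree $1$. The map $c_1$ is injective, and its image is generated by
$c_1[\phi]$ and the torsion of $H^3(G_3,\Z)$.
\item[(iii)] The restriction of $[\phi]$ to any subgroup of finite index
in $\SL(3,\Z)$ has infinite order.
\end{enumerate}
\end{thm}

The group $H^3(G_3,\Z)$ has rank two \cite[Sect.~7]{FHRZ}. By (ii),
only a subgroup of rank one is associated to automorphic forms. Part
(iii) strengthens \cite[Prop.~7.4]{FV}, where the restriction to
$\SL(3,\Z)$ is shown to be non-zero by means of a subgroup of order
eight.

We deduce Theorem \ref{t-main} from a result for every subgroup $G$ of
finite index in $\SL(n,\Z)\ltimes\Z^n$, $n\geq3$ (Theorem \ref{t-n}).
Modulo classes with values in the roots of unity, $H^i(G,M)$ vanishes
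for $i<n-1$ and is infinite cyclic for $i=n-1$. This is false for $n=2$.

Felder, Henriques, Rossi and Zhu \cite{FHRZ} placed $\Gamma$ in a
geometric setting, in which the multipliers may be any holomorphic
functions. Let $Y=\C P^2-\R P^2$, and let $X$ be the total space of
$\cO(1)$ over $Y$. The stack $[X/G_3]$ is called the universal triptic
curve, and its Brauer group $H^2_{G_3}(X,\cO^\times)$ classifies
holomorphic gerbes. These authors constructed the gamma gerbe
$\mathcal G$, of which $\Gamma$ is a section. They computed the Brauer
group of a single fibre, and proved that the class of $\mathcal G$ is
primitive in $H^3_{G_3}(X,\Z)/\mathrm{torsion}\simeq\Z^2$. For the
whole family we obtain the following.

\begin{thm}\label{t-br}
We have
\[
H^2_{G_3}(X,\cO^\times)=\Z\,[\mathcal G]\;\oplus\;\Z/2\;\oplus\;
H^2_{\SL(3,\Z)}(Y,\cO^\times).
\]
An element of $H^3_{G_3}(X,\Z)/\mathrm{torsion}$ is the class of a
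holomorphic gerbe if and only if it is a multiple of the class of
$\mathcal G$.
\end{thm}

Theorem \ref{t-hol} extends this to all $n\geq3$. The last summand
consists of the gerbes that do not involve $z$. We do not compute it,
and we do not claim that it is finitely generated.

Several particular cocycles are known in higher rank. Narukawa
\cite{Na} found the modular identities of the multiple elliptic gamma
functions, whose multipliers are given by multiple Bernoulli
polynomials. Morain \cite{Mo1,Mo2} attached such identities to rational
cones and proved cocycle relations for the multipliers, which are close
to the Shintani cocycles of \cite{So,Hi,CDG}. Smoothed versions and
their arithmetic are studied in \cite{BCG,Gr}. These works construct
cocycles, whereas our main task is to exclude others. Our use of duality
to study cocycles with values in polar parts follows the work of Ash
\cite{As} and Gehrmann \cite{Ge} on forms of $\SL(2)$.

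Sect.~\ref{s-tr} treats the translation subgroup. In Sect.~\ref{s-van}
we prove a vanishing theorem for subgroups of $\SL(n,\Z)$, which is the
main step. We apply it to arbitrary $n$ in Sect.~\ref{s-n} and to $n=3$
in Sect.~\ref{s-3}. Holomorphic gerbes are the subject of
Sect.~\ref{s-hol}.

\section{Translations}\label{s-tr}

\subsection{Notation}
Let $n\geq3$, $V=\Q^n$ and $\Lambda=\Z^n$. The group
$G_n=\SL(n,\Z)\ltimes\Lambda$ acts by
$(z,x)\mapsto(z+\lambda\cdot x,gx)$. It is a perfect group. Let $K_j$ be
the space of homogeneous rational functions of $x$ of degree $j$ with
rational coefficients, and let $K=K_0$. We set
\[
A=\bigoplus_{j\geq0}K_{-j}z^j=K[z/x_n],\qquad
M=\exp(2\pi iA)\simeq A/\Z.
\]
The constants in $M$ form the group $\mu\simeq\Q/\Z$ of roots of unity,
and we put $\bar A=A/\Q\simeq M/\mu$. Cohomology groups are written
additively.

Let $G\subset G_n$ have finite index and let $\Lambda'=G\cap\Lambda$.
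The sequence $0\to\Z\to A\to M\to0$ defines
$c_1:H^{n-1}(G,M)\to H^n(G,\Z)$. The {\em Chern number} of a class $c$
is the restriction of $c_1(c)$ to $H^n(\Lambda',\Z)\simeq\Z$. Thus
$[\phi]$ has Chern number $\pm1$.

Let $\PP$ be the projective space of lines in $V$, viewed as a scheme
over $\Q$. The space of rational sections of a vector bundle $E$ on
$\PP$ is denoted by $E_\eta$. Let $\cQ=(V\otimes\cO)/\cO(-1)$. The
bundle $\wedge^q\cQ$ has a Koszul resolution by the bundles
$\wedge^{q-j}V\otimes\cO(-j)$, $0\leq j\leq q$, and $\cO(-j)$ has no
cohomology for $0<j<n$. Hence, for $0\leq q\leq n-1$,
\begin{equation}\label{e-bott}
H^0(\PP,\wedge^q\cQ)=\wedge^qV,\qquad
H^i(\PP,\wedge^q\cQ)=0\quad(i>0).
\end{equation}

\subsection{The cohomology of the lattice}

\begin{lemma}\label{l-tr}
The map $\wedge^qV\otimes K=H^q(\Lambda',K)\to H^q(\Lambda',A)$ induces
an isomorphism of $G/\Lambda'$-modules
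$\wedge^q\cQ_\eta\simeq H^q(\Lambda',A)$.
\end{lemma}

\begin{prf}
A basis vector $\lambda$ of $\Lambda'$ shifts $z/x_n$ by a non-zero
element of $K$. The corresponding difference operator on $A$ is
therefore onto, with kernel $K$. So inflation is an isomorphism
$H^q(\Lambda'/\Z\lambda,K)\to H^q(\Lambda',A)$. It factors through
$H^q(\Lambda',K)$. Thus the map in the statement is onto, and its target
has dimension $\binom{n-1}q$ over $K$.

This map respects cup products. It kills $x/x_n\in V\otimes K$, which is
the coboundary of $\pm z/x_n$. It therefore factors through
$\wedge^q\cQ_\eta$, which also has dimension $\binom{n-1}q$.
Equivariance holds because $K\subset A$ is a $G$-submodule.
\end{prf}

\section{A vanishing theorem}\label{s-van}

\subsection{Polar parts}
Let $\Delta$ have finite index in $\SL(n,\Z)$. We say that a
$\Q\Delta$-module $W$ is {\em graded by subvarieties} if
$W=\bigoplus_pW_p$ and $gW_p=W_{gp}$ for $g\in\Delta$. Here $p$ runs
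over the irreducible closed subvarieties of $\PP$ other than $\PP$.

Our examples come from the Cousin complex of an equivariant vector
bundle $E$,
\[
E_\eta\to C^1(E)\to\cdots\to C^{n-1}(E),\qquad
C^k(E)=\bigoplus_{\mathrm{codim}\,p=k}H^k_p(E),
\]
where $H^k_p$ is local cohomology at the generic point of $p$. This is
the complex of global sections of a functorial flasque resolution of
$E$, so it computes $H^*(\PP,E)$, see \cite[Ch.~IV]{Ha}. In particular,
$C^1(\cO)=\bigoplus_pK/\cO_p$ is the module of polar parts along
hypersurfaces.

\begin{thm}\label{t-van}
\begin{enumerate}
\item[(i)] If $W$ is graded by subvarieties, then $H^a(\Delta,W)=0$ for
$a\leq n-2$.
\item[(ii)] $H^{n-1}(\Delta,C^1(\cO))=0$.
\end{enumerate}
\end{thm}

Restriction to a subgroup of finite index is injective on cohomology
with coefficients in $\Q$-vector spaces. In the proof we may therefore
assume that $\Delta$ lies in the principal congruence subgroup of level
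$3$. It is then torsion-free.

\subsection{The Steinberg module}
Let $\St(V)$ be the Steinberg module with rational coefficients, and let
$\nu=\binom n2$. We need three known facts, all valid for $n\geq2$.

\smallskip\noindent
(a) By Borel and Serre \cite[Sect.~11]{BS}, $\Delta$ is a duality group
of dimension $\nu$ with rational dualizing module $\St(V)$. For every
$\Q\Delta$-module $W$ we thus have
\[
H^a(\Delta,W)\simeq H_{\nu-a}(\Delta,\St(V)\otimes W),\quad
H_\nu(\Delta,W)\simeq\Hom_\Delta(\St(V),W).
\]
The second formula holds because the dual of a finite projective
resolution of $\Q$ of length $\nu$ is a resolution of $\St(V)$.

\smallskip\noindent
(b) Let $S_r$ be the vector space with basis the $(r+1)$-tuples of
non-zero vectors of $V$, with the usual boundary $\partial$. It is a
resolution of $\Q$. By Lee and Szczarba \cite[Sect.~3]{LS}, $\St(V)$ is
the quotient of $S_{n-1}$ by $\partial S_n$ and by the tuples that do
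not span $V$.

\smallskip\noindent
(c) Let $U\subset V$ be a proper non-zero subspace. By Reeder
\cite[Sect.~1]{Re}, as a module over the stabilizer of $U$,
\[
\St(V)=\bigoplus_{U':\ U\oplus U'=V}\St(U)\otimes\St(U').
\]

By (a), the cohomology of $\Delta$ commutes with direct sums. So we may
assume that $W$ is supported on the orbit of a single $p$. In (ii), $p$
is a hypersurface and $W_p=K/\cO_p$. Let $H$ be the stabilizer of $p$ in
$\Delta$. Then $W$ is induced from $W_p$, and Shapiro's lemma gives
\begin{equation}\label{e-sh}
H^a(\Delta,W)\simeq H_{\nu-a}(H,\St(V)\otimes W_p).
\end{equation}
We distinguish two cases.

\subsection{Reducible stabilizers}
Suppose that a subgroup $H'$ of finite index in $H$ preserves a subspace
$U\subset V$ of dimension $d$, $0<d<n$. The group \eqref{e-sh} is a
quotient of the corresponding homology group of $H'$. By (c), the latter
is a direct sum of groups
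\begin{equation}\label{e-levi}
H_{\nu-a}(L,\St(U)\otimes\St(U')\otimes W_p),
\end{equation}
where $L$ is the stabilizer in $H'$ of a complement $U'$. The group $L$
embeds in $\mathrm{GL}(U\cap\Z^n)\times\mathrm{GL}(U'\cap\Z^n)$, whose
virtual cohomological dimension is
$\binom d2+\binom{n-d}2=\nu-d(n-d)$. So \eqref{e-levi} vanishes for
$a<d(n-d)$. This proves (i), and it proves (ii) unless $d=1$ or $d=n-1$.

Let $a=n-1$ and $d\in\{1,n-1\}$. Choose rational coordinates in which
one of $U,U'$ is the hyperplane $U_0=\{x_n=0\}$ and the other is the
$x_n$-axis. The stabilizer $\Delta_0$ of both in $\Delta$ acts trivially
on the axis, because of the congruence condition. It is thus a subgroup
of finite index in $\SL(U_0\cap\Z^n)$. Since $\nu-a=\binom{n-1}2$,
duality for $\Delta_0$ identifies \eqref{e-levi} with
\[
H^0(\Delta_0,\Q\Delta_0\otimes_{\Q L}W_p).
\]
This is zero unless $L$ has finite index in $\Delta_0$ and $W_p^L\neq0$.

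Suppose that $L$ has finite index. Then it is Zariski dense in
$\SL(U_0)$. The only hypersurface preserved by $\SL(U_0)$ is $x_n=0$, so
this is $p$. Filter $W_p$ by the order of the pole. The $k$-th quotient,
$k\geq1$, consists of the functions $x_n^{-k}f(x_1,\dots,x_{n-1})$ with
$f$ rational and homogeneous of degree $k$. An $\SL(U_0)$-invariant
rational function on $U_0$ is constant, since $\dim U_0\geq2$. Hence no
quotient has non-zero $L$-invariants, and $W_p^L=0$.

\subsection{Irreducible stabilizers}
Suppose now that no subgroup of finite index in $H$ preserves a proper
non-zero subspace of $V$. This holds then at every point of the orbit of
$p$. A {\em transvection} is a map $x\mapsto x+\xi(x)v$, where $v\in V$
and $\xi\in V^*$ are non-zero and $\xi(v)=0$.

\begin{lemma}\label{l-trans}
No transvection preserves $p$.
\end{lemma}

\begin{prf}
Suppose that one does. Let $Z\subset\C^n$ be an irreducible component of
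the complex cone over $p$. The group of maps $x\mapsto x+t\xi(x)v$,
$t\in\C$, preserves this cone by Zariski density. Being connected, it
preserves $Z$. So either $\xi$ vanishes on $Z$, or $Z+\C v=Z$.

In the first case, the smallest rational subspace whose complexification
contains $Z$ is proper and non-zero. In the second case, the same is
true of $\{w\in V:Z+\C w=Z\}$. Both subspaces are preserved by the
stabilizer of $Z$, which has finite index in $H$. This is a
contradiction.
\end{prf}

\begin{lemma}\label{l-fix}
Let $U\subset V$ have dimension $d$, $0<d<n$, and let $\Delta_U$ be the
subgroup of $\Delta$ fixing $U$ pointwise. Then $H^s(\Delta_U,W)=0$ for
$s\leq n-d$.
\end{lemma}

\begin{prf}
Fix $0\neq v\in U$. The elements of $\Delta$ of the form
$x\mapsto x+\xi(x)v$ with $\xi|_U=0$ form a normal subgroup
$T\simeq\Z^{n-d}$ of $\Delta_U$. By Lemma \ref{l-trans}, $T$ acts freely
on the orbit $\Delta p$, so $W$ is a free $\Q T$-module. Hence
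$H^s(T,W)=0$ for $s<n-d$, and $H^{n-d}(T,W)$ is a direct sum indexed by
$T\backslash\Delta p$. The Hochschild--Serre spectral sequence gives the
claim for $s<n-d$, and
\[
H^{n-d}(\Delta_U,W)=H^{n-d}(T,W)^{\Delta_U}.
\]
If this is non-zero, then $\Delta_U$ has a finite orbit on
$T\backslash\Delta p$. After moving $p$ in its orbit, we may suppose
that $(\Delta_U\cap H)T$ has finite index in $\Delta_U$.

If $d=n-1$, all non-trivial elements of $\Delta_U\simeq\Z^{n-1}$ are
transvections, so $\Delta_U\cap H$ is trivial. This is impossible, since
$T$ has rank $1<n-1$.

If $d\leq n-2$, the Zariski closure of $\Delta_U\cap H$ is a $\Q$-group
which preserves $p$ and maps onto $\SL(V/U)$ with unipotent kernel.
Choose a Levi subgroup over $\Q$. It fixes $U$ pointwise and preserves a
rational complement $U'$, so it is $\SL(U')$. It contains transvections,
contrary to Lemma \ref{l-trans}.
\end{prf}

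The resolution $S_\bullet$ gives a spectral sequence
\[
E_1^{r,s}=\prod H^s(\Delta_U,W)\ \Longrightarrow\ H^{r+s}(\Delta,W).
\]
The product runs over the orbits of $(r+1)$-tuples, and $U$ is the span
of the tuple. If $r+s\leq n-1$, then $s\leq n-\dim U$. By Lemma
\ref{l-fix}, the only factors that can be non-zero in this range have
$U=V$, so $(r,s)=(n-1,0)$. This proves (i). Moreover, by (b) and (a),
\[
H^{n-1}(\Delta,W)\simeq\Hom_\Delta(\St(V),W)\simeq H_\nu(\Delta,W)
\simeq H_\nu(H,W_p).
\]
The next lemma completes the proof of Theorem \ref{t-van}.

\begin{lemma}
If $p$ is a hypersurface, then $H$ has cohomological dimension less
than $\nu$.
\end{lemma}

\begin{prf}
The Zariski closure $\mathbf H$ of $H$ is reductive. Indeed, the fixed
vectors of its unipotent radical form a non-zero rational $H$-stable
subspace, which must be $V$. By Mostow's theorem \cite{Ms}, we can
choose real coordinates in which $\mathbf H(\R)$ is stable under
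transposition. Let $\mathfrak p$ be the space of symmetric matrices in
its Lie algebra. The group $H$ acts freely and properly on the symmetric
space of $\mathbf H(\R)$, which is diffeomorphic to $\mathfrak p$. It is
thus enough to show that $\dim\mathfrak p<\nu$.

Let $F$ be the equation of $p$. In the original coordinates we take it
to be a primitive integral polynomial, so $H$ preserves it up to sign.
Hence $\langle bx,\nabla F(x)\rangle=0$ for all $b\in\mathfrak p$. In
other words, $\mathfrak p$ annihilates the linear span $\Sigma$ of the
image of the map
\[
\psi:\C^n\to\mathrm{Sym}^2\C^n,\qquad\psi(x)=x\,\nabla F(x).
\]
As $\dim\mathrm{Sym}^2\C^n=\nu+n$, we need to prove that $\dim\Sigma>n$.

The map $\psi$ is homogeneous of positive degree. By unique
factorization in the symmetric algebra, its fibres over non-zero values
are finite. So its differential is injective at some point $x$. Let $R$
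be the span of $x$ and $\nabla F(x)$. It is a proper subspace, as
$n\geq3$.

Suppose that $\dim\Sigma\leq n$. Then $\Sigma=d\psi_x(\C^n)$, and by the
Leibniz rule $\Sigma$ maps to zero in $\mathrm{Sym}^2(\C^n/R)$.
Therefore $\nabla F(y)\in R$ for all $y\notin R$, and by continuity for
all $y$. So the space of vectors $w$ with $\partial_wF=0$ is non-zero.
It is also proper, rational and $H$-stable, which is a contradiction.
\end{prf}

\subsection{Rational sections}

\begin{corollary}\label{c-van}
Let $\Delta$ have finite index in $\SL(n,\Z)$. Then
\[
H^a(\Delta,\wedge^q\cQ_\eta/\wedge^qV)=0\qquad
\text{for $a,q\geq0$, $a+q\leq n-1$.}
\]
\end{corollary}

\begin{prf}
By \eqref{e-bott}, the module $\wedge^q\cQ_\eta/\wedge^qV$ is resolved
by $C^1(\wedge^q\cQ)\to C^2(\wedge^q\cQ)\to\cdots$. It suffices to know
that $H^{a-k+1}(\Delta,C^k(\wedge^q\cQ))=0$ for $k\geq1$. This is part
(ii) of Theorem \ref{t-van} if $(a,q,k)=(n-1,0,1)$, and part (i)
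otherwise.
\end{prf}

\section{Factors of automorphy in rank $n$}\label{s-n}

\begin{thm}\label{t-n}
Let $n\geq3$ and let $G$ have finite index in $G_n$.
\begin{enumerate}
\item[(i)] The map $H^i(G,\mu)\to H^i(G,M)$ is an isomorphism for
$i\leq n-2$.
\item[(ii)] The Chern number gives an exact sequence
\[
0\to H^{n-1}(G,\mu)\to H^{n-1}(G,M)\to\Z.
\]
The last map is non-zero, and it is onto if $\Lambda\subset G$.
\item[(iii)] A class with non-zero Chern number has infinite order on
every subgroup of finite index in $G\cap\SL(n,\Z)$.
\end{enumerate}
\end{thm}

\subsection{Uniqueness}
Let $\Lambda'=G\cap\Lambda$ and $\Delta=G/\Lambda'$. By Lemma
\ref{l-tr}, the map $H^q(\Lambda',\Q)\to H^q(\Lambda',A)$ is the map
$\wedge^qV\to\wedge^q\cQ_\eta$. It is injective for $q\leq n-1$, and its
target is zero for $q=n$. Hence
$H^q(\Lambda',\bar A)=\wedge^q\cQ_\eta/\wedge^qV$ for $q\leq n-2$, and
there is an exact sequence
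\[
0\to\wedge^{n-1}\cQ_\eta/\wedge^{n-1}V\to H^{n-1}(\Lambda',\bar A)
\to H^n(\Lambda',\Q)\to0.
\]
Corollary \ref{c-van} and the Hochschild--Serre spectral sequence now
give
\begin{equation}\label{e-key}
H^i(G,\bar A)=0\quad(i\leq n-2),\qquad
H^{n-1}(G,\bar A)\hookrightarrow H^n(\Lambda',\Q)\simeq\Q.
\end{equation}
The injection is restriction followed by the connecting homomorphism.
Its composite with $H^{n-1}(G,M)\to H^{n-1}(G,\bar A)$ is therefore the
Chern number. The long exact sequence of $0\to\mu\to M\to\bar A\to0$
yields (i) and the exactness in (ii).

\subsection{A class with Chern number one}\label{ss-ex}
We use the constant term of a generating function, as in the theory of
Shintani cocycles \cite{So,Hi,CDG,Mo1}. Consider the $G_n$-modules
\[
\mathcal R=e^z\,\Z[e^{\pm x_1},\dots,e^{\pm x_n}]\ \subset\
\mathcal F=e^z\,\Q(e^{x_1},\dots,e^{x_n}).
\]
For $f\in\mathcal F$, let $\mathrm{ct}(f)\in A$ be the coefficient of
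$t^0$ in the Laurent expansion of $f(tz,tx)$. The map $\mathrm{ct}$ is
equivariant, since $G_n$ acts linearly on $(z,x)$. It sends each
$e^{z+\lambda\cdot x}$ to $1$. So it maps $\mathcal R$ to $\Z$, and
induces a map $\mathcal F/\mathcal R\to M$.

The first basis vector of $\Lambda$ acts on $\mathcal F$ as
multiplication by $e^{-x_1}$, and acts trivially on
$H^*(\Lambda,\mathcal F)$. Since $e^{-x_1}-1$ is invertible,
$H^*(\Lambda,\mathcal F)=0$, and so $H^*(G_n,\mathcal F)=0$.

The module $\mathcal R$ is free of rank one over $\Z\Lambda$. Hence
$H^q(\Lambda,\mathcal R)=0$ for $q\neq n$, and $\mathrm{ct}$ induces an
isomorphism $H^n(\Lambda,\mathcal R)\simeq H^n(\Lambda,\Z)$. The group
$\SL(n,\Z)$ acts trivially on the latter. It follows that
\[
H^{n-1}(G_n,\mathcal F/\mathcal R)\simeq H^n(G_n,\mathcal R)
\simeq H^n(\Lambda,\Z)=\Z.
\]
The image of $1$ is a class $\phi_n\in H^{n-1}(G_n,M)$ with Chern number
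one. Its restriction to $G$ has Chern number $[\Lambda:\Lambda']$. This
finishes the proof of (ii).

Note that $n!\,\mathrm{ct}(e^z/\prod_j(e^{x_j}-1))$ is the multiple
Bernoulli polynomial in Narukawa's identity \cite{Na}.

\subsection{The restriction to $\SL(n,\Z)$}\label{ss-res}
We obtain a second description of this class from a Cousin complex, in
the way in which Sharifi and Venkatesh \cite{SV} obtain cocycles from
Gersten complexes. Let $\cA=\bigoplus_{j=0}^n\cO(-j)z^j$. It is a
$G_n$-equivariant vector bundle on $\PP$, and $\cA_\eta\subset A$. Its
cohomology is $\Q$ in degrees $0$ and $n-1$, and zero in other degrees.
The perfect group $G_n$ acts trivially on these two lines. We get an
exact sequence of $G_n$-modules
\begin{equation}\label{e-yon}
0\to\Q\to\cA_\eta\to C^1(\cA)\to\cdots\to C^{n-1}(\cA)\to\Q\to0.
\end{equation}
Its first $n-1$ connecting homomorphisms take $1\in H^0(G_n,\Q)$ to a
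class in $H^{n-1}(G_n,\cA_\eta/\Q)$. Let $\kappa$ be the image of this
class in $H^{n-1}(G_n,\bar A)$.

Let $\Delta$ have finite index in $\SL(n,\Z)$. By Theorem \ref{t-van},
$H^a(\Delta,C^{n-1-a}(\cA))=0$ for $0\leq a\leq n-2$. So each of these
connecting homomorphisms is injective on the cohomology of $\Delta$.
Also $\cA_\eta/\Q$ is a direct summand of $\bar A$ as a $\Delta$-module.
Therefore $\kappa|_\Delta\neq0$.

By \eqref{e-key}, the image in $H^{n-1}(G,\bar A)$ of a class with
non-zero Chern number is a non-zero rational multiple of $\kappa|_G$.
This proves (iii), and the proof of Theorem \ref{t-n} is complete.

\medskip\noindent{\bf Remark.}
The hypothesis $n\geq3$ is necessary. For $n=2$ we have $K/\Q=C^1(\cO)$.
A closed point with stabilizer $\{\pm1\}$ contributes to
$H^1(\SL(2,\Z),K/\Q)=H^1(\SL(2,\Z),K)$ infinitely many copies of the
non-zero space $H^1(\mathrm{PSL}(2,\Z),\Q[\mathrm{PSL}(2,\Z)])$. So
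$H^1(G_2,M)$ has infinite rank; compare \cite{As}.

\section{Automorphic forms of degree 1}\label{s-3}

\subsection{Constant factors of automorphy}

\begin{lemma}\label{l-const}
Let $D$ be $\Q/\Z$ or $\C^\times$. Then
\[
H^2(G_3,D)=H^2(\SL(3,\Z),D)\oplus\Z/2\simeq(\Z/2)^3.
\]
\end{lemma}

\begin{prf}
Van der Kallen \cite{vdK} proved that $H_2(\SL(3,\Z),\Z)\simeq(\Z/2)^2$,
so the first summand is $(\Z/2)^2$. The extension defining $G_3$ is
split, and $H^2(\Lambda,D)=\Hom(\wedge^2\Lambda,D)$ has no non-zero
invariants. The complementary summand is therefore
$H^1(\SL(3,\Z),D^3)$.

The Steinberg group has generators $e_{ij}$ and relations
\[
e_{ij}e_{kj}=e_{kj}e_{ij},\qquad e_{ij}e_{ik}=e_{ik}e_{ij},\qquad
e_{ij}e_{jk}=e_{ik}e_{jk}e_{ij},
\]
for $\{i,j,k\}=\{1,2,3\}$. It is a central extension of $\SL(3,\Z)$
\cite[Sect.~10]{Mi}. The value of a $1$-cocycle on an element of the
kernel is an invariant vector of $D^3$, hence zero. So the two groups
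have the same $1$-cocycles.

Write $D$ additively, and $e_{ij}v=v+v_j\epsilon_i$, where $\epsilon_i$
marks the $i$-th coordinate. For a cocycle $c$, the first two relations
say that
\[
c(e_{ij})=a_{ij}\epsilon_i+b_i\epsilon_k
\]
for some $a_{ij},b_i\in D$. The third then says that $2b_i=0$ and
$a_{jk}=a_{ik}+b_i$. Thus all $b_i$ are equal to one element $b$ with
$2b=0$, and each such $b$ occurs. The coboundaries are the solutions
with $b=0$. Hence $H^1(\SL(3,\Z),D^3)=\Z/2$.
\end{prf}

\begin{lemma}\label{l-real}
Every $2$-cocycle $\varepsilon$ of $G_3$ with values $\pm1$ is a
coboundary in $N$.
\end{lemma}

\begin{prf}
The group $G_3$ acts freely on an invariant dense $G_\delta$ subset of
$\C P^3$. We apply the generic hyperfiniteness theorem
\cite[Theorems 12.1 and 6.6]{KM}: on some invariant comeagre Borel set
$\Omega$, the orbits of a countable group of homeomorphisms of a Polish
space are the orbits of a single Borel automorphism $T$. We may take the
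action on $\Omega$ to be free. Then $Ty=t(y)y$ for a Borel map
$t:\Omega\to G_3$.

Let $\widehat G$ be the central extension defined by $\varepsilon$, with
section $g\mapsto\hat g$. Let $\alpha:\Z\times\Omega\to\widehat G$ be
the cocycle over $T$ with $\alpha(1,y)=\widehat{t(y)}$. For $g\in G_3$
and $y\in\Omega$ there is a unique $k$ with $y=T^kg^{-1}y$. Define
$u(g,y)=\pm1$ by $\alpha(k,g^{-1}y)=u(g,y)\hat g$. Then
\[
u(gh,y)=\varepsilon(g,h)\,u(g,y)\,u(h,g^{-1}y).
\]
By the Baire property, each $u(g,\cdot)$ agrees on a comeagre set with a
locally constant function on a dense open set. These functions lie in
$N$ and satisfy the same identity.
\end{prf}

The forms provided by this lemma are not explicit. Their existence
reflects the size of the module $N$.

\subsection{Proof of Theorem \ref{t-main}}
The class $[\phi]$ has Chern number $\pm1$ by
\cite[Prop.~7.1 and Theorem 7.2]{FV}. Theorem \ref{t-n} and Lemma
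\ref{l-const} give (iii) and the decomposition in (i). A class of order
two in $H^2(G_3,\mu)$ comes from $H^2(G_3,\{\pm1\})$, because squaring
is onto on $\mu$.

The types of automorphic forms make up the kernel of
$H^2(G_3,M)\to H^2(G_3,N)$. This kernel contains $[\phi]$, and it
contains the torsion by Lemma \ref{l-real}. The kernel of $c_1$ is a
quotient of the $\Q$-vector space $H^2(G_3,A)$. It is thus a divisible
subgroup of a finitely generated group, hence zero. Finally,
$c_1H^2(G_3,\mu)$ is the torsion subgroup of $H^3(G_3,\Z)$. $\square$

\section{Holomorphic factors of automorphy}\label{s-hol}

\subsection{The classification}
For any $n\geq3$, let $Y=\C P^{n-1}-\R P^{n-1}$ and
\[
X^\sharp=\C\times(\C^n-\C\cdot\R^n),\qquad X=X^\sharp/\C^\times.
\]
Thus $X$ is the total space of $\cO(1)$ over $Y$. In this section
$G=G_n$, $\Delta=\SL(n,\Z)$, and sheaves on $X$ and $Y$ are analytic.
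The exponential sequence gives
$c_1:H^{n-1}_G(X,\cO^\times)\to H^n_G(X,\Z)$. The Chern number is now
the restriction of $c_1$ to a fibre, an element of
$H^n_\Lambda(\C,\Z)=\Z$. We regard the pull-back of $\cO(1)$ as a class
in $H^1_G(X,\cO^\times)$, and denote its Chern class by $h$.

\begin{thm}\label{t-hol}
The Chern number maps $H^{n-1}_G(X,\cO^\times)$ onto $\Z$. Its kernel is
generated by
\begin{enumerate}
\item[(i)] the pull-backs of classes in $H^{n-1}_\Delta(Y,\cO^\times)$,
\item[(ii)] the constant classes, coming from $H^{n-1}(G,\C^\times)$,
\item[(iii)] the products $[\cO(1)]\cup a$ with $a\in H^{n-2}_G(X,\Z)$.
\end{enumerate}
\end{thm}

The projection $X\to Y$ and the $\Delta$-stable zero section give
splittings
\[
H^i_G(X,\mathcal S)=H^i_\Delta(Y,\mathcal S)\oplus\tH^i_G(X,\mathcal S),
\qquad\mathcal S=\Z,\ \cO,\ \cO^\times.
\]
In the same way, a tilde on the cohomology of $G$, of $\Lambda$, of
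$[X/\Lambda]$ or of $[X^\sharp/G]$ denotes the kernel of restriction to
the zero section. These splittings hold already for the underlying
complexes, and are compatible with the maps used below.

\subsection{Invariant hyperfunctions}
Let $E$ be a holomorphic vector bundle on $\C P^{n-1}$. By Sato's theory
\cite{KKK}, the cohomology of $E$ with supports in $\R P^{n-1}$ is
concentrated in degree $n-1$. There it is the space $B(E)$ of
hyperfunction sections of $E$ on $\R P^{n-1}$, twisted by the
orientation sheaf. Together with \eqref{e-bott}, this gives for
$0\leq q\leq n-1$
\begin{equation}\label{e-Y}
H^0(Y,\wedge^q\cQ)=\wedge^q\C^n,\qquad
H^{n-2}(Y,\wedge^q\cQ)=B(\wedge^q\cQ),
\end{equation}
and the other cohomology groups vanish.

\begin{lemma}\label{l-hyp}
$B(\cQ)^\Delta=0$.
\end{lemma}

\begin{prf}
Let $\beta$ be invariant, and let $\ell$ be a primitive integral linear
form. Identify the chart $\ell\neq0$ of $\R P^{n-1}$ with the affine
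space $\ell=1$. Multiplication by $\ell$ identifies $\cQ$ there with the
tangent bundle $\cQ(1)$. After orienting the chart, we get from $\beta$
a vector field $\xi_\ell$ with hyperfunction coefficients. It is
invariant under the stabilizer $\SL(n-1,\Z)\ltimes\Z^{n-1}$ of $\ell$.

Thus $\xi_\ell$ lives on a compact torus, where hyperfunctions are
determined by their Fourier coefficients. The coefficient
$\hat\xi_\ell(m)\in\C^{n-1}$ is fixed by the stabilizer of the linear
form $m$ in $\SL(n-1,\Z)$. For $m\neq0$ this stabilizer contains a
transvection $y\mapsto y+m(y)v$. So $m(\hat\xi_\ell(m))=0$ for all $m$.
Hence $\xi_\ell$ has zero divergence with respect to the affine volume
form of its chart.

Now take $\ell=x_n$, with coordinates $y_i=x_i/x_n$, and
$\ell'=x_i+kx_n$, with $i<n$ and $k\in\Z$. Put $f=\ell'/\ell=y_i+k$. Up
to locally constant signs, $\xi_{\ell'}=f\xi_\ell$, and the volume form
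of the second chart is $f^{-n}dy$. On the set $f\neq0$ we therefore have
\[
0=\mathrm{div}(f^{1-n}\xi_\ell)=(1-n)f^{-n}\,dy_i(\xi_\ell).
\]
Taking $k=0$ and $k=1$, we see that $dy_i(\xi_\ell)=0$ on the whole
chart. So $\beta$ vanishes on $x_n\neq0$. The translates of this chart
cover $\R P^{n-1}$, and hence $\beta=0$.
\end{prf}

\subsection{Comparison with constant coefficients}

\begin{proposition}\label{p-O}
The map $\tH^{n-1}(G,\C)\to\tH^{n-1}_G(X,\cO)$ is onto. A class in
$\tH^n(G,\C)$ vanishes if its images in $\tH^n_G(X,\cO)$ and in
$H^n(\Lambda,\C)$ both vanish.
\end{proposition}

\begin{prf}
We first compute the direct images of $\cO$ under $[X/\Lambda]\to Y$.
Let $U\subset Y$ be a small ball. After renumbering the coordinates, we
have $x_1/x_2\notin\R$ on $U$. Let $\Lambda_2\subset\Lambda$ be spanned
by the first two basis vectors. Then $(U\times\C)/\Lambda_2$ is a family
of elliptic curves. Consequently $H^j(\Lambda_2,\cO(U\times\C))$ is free
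of rank one over $\cO(U)$ for $j=0,1$, is zero for $j>1$, and is a
quotient of $H^j(\Lambda_2,\cO(U))$. In particular $\Lambda/\Lambda_2$
acts trivially on it.

The Hochschild--Serre spectral sequence of $\Lambda_2\subset\Lambda$
with coefficients $\cO(U)$ degenerates, and at $E_2$ it maps onto the
one with coefficients $\cO(U\times\C)$. Hence
$H^q(\Lambda,\cO(U\times\C))$ is a free quotient of
$\wedge^qV\otimes\cO(U)$, of rank
$\binom{n-2}q+\binom{n-2}{q-1}=\binom{n-1}q$. As in Lemma \ref{l-tr}, it
follows that the $q$-th direct image is $\wedge^q\cQ$.

We thus have a spectral sequence
$H^r(Y,\wedge^q\cQ)\Rightarrow\tH^{r+q}_\Lambda(X,\cO)$, with $q\geq1$.
By \eqref{e-Y}, only $r=0$ and $r=n-2$ occur. The classes with $r=0$
come from $H^q(\Lambda,\C)$, so all differentials vanish. Hence the map
\[
\tH^i(\Lambda,\C)\to\tH^i_\Lambda(X,\cO)
\]
is bijective for $i\leq n-2$, and injective with cokernel $B(\cQ)$ for
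$i=n-1$.

Let $\mathcal D$ be the cone of the underlying map of complexes of
$\Delta$-modules. Then $H^i(\mathcal D)=0$ for $i\leq n-2$, and the
sequence
\[
0\to B(\cQ)\to H^{n-1}(\mathcal D)\to H^n(\Lambda,\C)
\]
is exact. Taking hypercohomology of $\Delta$, we get an exact sequence
\begin{multline*}
\tH^{n-1}(G,\C)\to\tH^{n-1}_G(X,\cO)\to H^{n-1}(\mathcal D)^\Delta\\
\to\tH^n(G,\C)\to\tH^n_G(X,\cO).
\end{multline*}
By Lemma \ref{l-hyp}, the composite
$H^{n-1}(\mathcal D)^\Delta\to\tH^n(G,\C)\to H^n(\Lambda,\C)$ is
injective. Both claims follow.
\end{prf}

\begin{lemma}\label{l-top}
Every class in $\tH^n_G(X,\Z)$ is of the form $b+h\cup a$, with $b$
coming from $\tH^n(G,\Z)$ and $a\in\tH^{n-2}_G(X,\Z)$. For $n=3$, the
map $\tH^3(G,\Z)\to\tH^3_G(X,\Z)$ is injective and $\tH^1_G(X,\Z)=0$.
\end{lemma}

\begin{prf}
Since $G$ is perfect, $\tH^0(G,D)=\tH^1(G,D)=0$ for every trivial module
$D$, and $\tH^2(G,\Z)$ is torsion-free. For even $n$ this last group is
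zero. Indeed, $\wedge^2V$ has no invariants, and $H^1(\Delta,V)=0$
because $-1\in\Delta$.

The space $X^\sharp$ is homotopy equivalent to the Stiefel manifold of
$2$-frames in $\R^n$. So $H^s(X^\sharp,\Z)=0$ for $0<s<n-2$, and
$H^{n-2}(X^\sharp,\Z)$ is $\Z$ for even $n$ and zero for odd $n$. The
group $G$ acts trivially on the cohomology of $X^\sharp$ and of $X$, as
it lies in a connected group of transformations.

In the spectral sequence
$\tH^r(G,H^s(X^\sharp,\Z))\Rightarrow\tH^{r+s}_G(X^\sharp,\Z)$, all
terms with $s>0$ and $r+s\leq n$ therefore vanish. So
$\tH^n(G,\Z)\to\tH^n_G(X^\sharp,\Z)$ is an isomorphism. This gives the
injectivity, and the Gysin sequence of $X^\sharp\to X$ gives the first
claim. The analogous spectral sequence for $X$ gives $\tH^1_G(X,\Z)=0$.
\end{prf}

\subsection{Proof of Theorems \ref{t-hol} and \ref{t-br}}
The classes (i) and (iii) are trivial on a fibre, and the classes (ii)
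have torsion Chern class. So they all have Chern number zero.

Conversely, let $c$ have Chern number zero. After subtracting a
pull-back, $c$ lies in $\tH^{n-1}_G(X,\cO^\times)$. By Lemma
\ref{l-top}, after subtracting a class $[\cO(1)]\cup a$ with
$a\in\tH^{n-2}_G(X,\Z)$, we may assume that $c_1(c)$ comes from some
$b\in\tH^n(G,\Z)$. The class $b$ restricts to zero on $\Lambda$, and it
maps to zero in $\tH^n_G(X,\cO)$. By Proposition \ref{p-O} it vanishes
in $\tH^n(G,\C)$. So it is the Chern class of an element of
$\tH^{n-1}(G,\C^\times)$. Subtracting this element, we may assume that
$c_1(c)=0$. Then $c$ comes from $\tH^{n-1}_G(X,\cO)$, and it is constant
by Proposition \ref{p-O}.

It remains to find a class with Chern number one. Let
$\theta\in H^n(G,\Q)$ be the class of the extension \eqref{e-yon}. Up to
sign it is the image of $\kappa$ under the connecting homomorphism. By
\eqref{e-key}, the image of $c_1(\phi_n)$ in $H^n(G,\Q)$ is a rational
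multiple of $\theta$. By its construction, $\theta$ maps to zero in the
hypercohomology of $G$ with coefficients in the Cousin complex of $\cA$,
which is $H^n_G(\PP,\cA)$. Local sections of $\cA$ are holomorphic
functions on open subsets of $X$, so the map $H^n(G,\Q)\to H^n_G(X,\cO)$
factors through this group. Hence $c_1(\phi_n)$ maps to zero in
$H^n_G(X,\cO)$, and it lifts to $H^{n-1}_G(X,\cO^\times)$. This proves
Theorem \ref{t-hol}.

Now let $n=3$. The gamma gerbe has Chern number $\pm1$ by the
computation of its restriction to a fibre in \cite{FHRZ}. By Lemma
\ref{l-top}, the class $a$ in the argument above is zero. So the classes
with Chern number zero in $\tH^2_G(X,\cO^\times)$ come from
$\tH^2(G,\C^\times)$, which is $\Z/2$ by Lemma \ref{l-const}. This group
injects into $\tH^3(G,\Z)$, the kernel being divisible. By Lemma
\ref{l-top} it injects into $\tH^3_G(X,\Z)$. This proves the
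decomposition in Theorem \ref{t-br}.

Finally, $Y$ is homotopy equivalent to $S^2$, and $\SL(3,\Z)$ has no
rational cohomology in positive degree \cite{Sou}. So $H^3_\Delta(Y,\Z)$
is finite, and the last two summands of the decomposition have torsion
Chern classes. This gives the second assertion. $\square$

\begin{thebibliography}{FHRZ}

\bibitem[As]{As} A. Ash, {\it Parabolic cohomology of arithmetic
subgroups of $\SL(2,\Z)$ with coefficients in the field of rational
functions on the Riemann sphere}, Amer. J. Math. 111 (1989).

\bibitem[BCG]{BCG} N. Bergeron, P. Charollois and L. Garc\'\i a,
{\it Elliptic units for complex cubic fields}, preprint, 2023.

\bibitem[BS]{BS} A. Borel and J.-P. Serre, {\it Corners and arithmetic
groups}, Comment. Math. Helv. 48 (1973).

\bibitem[CDG]{CDG} P. Charollois, S. Dasgupta and M. Greenberg,
{\it Integral Eisenstein cocycles on $\mathrm{GL}_n$, II: Shintani's
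method}, Comment. Math. Helv. 90 (2015).

\bibitem[FHRZ]{FHRZ} G. Felder, A. Henriques, C. A. Rossi and C. Zhu,
{\it A gerbe for the elliptic gamma function}, Duke Math. J. 141 (2008);
arXiv:math/0601337.

\bibitem[FV]{FV} G. Felder and A. Varchenko, {\it The elliptic gamma
function and $\SL(3,\Z)\ltimes\Z^3$}, Adv. Math. 156 (2000);
arXiv:math/9907061.

\bibitem[Ge]{Ge} L. Gehrmann, {\it On quaternionic rigid meromorphic
cocycles}, arXiv:2009.04957.

\bibitem[Gr]{Gr} T. Gray, {\it Cocycle relations and elliptic gamma
values}, arXiv:2610.10365.

\bibitem[Ha]{Ha} R. Hartshorne, {\it Residues and duality}, Lecture
Notes in Math. 20, Springer, 1966.

\bibitem[Hi]{Hi} R. Hill, {\it Shintani cocycles on $\mathrm{GL}_n$},
Bull. London Math. Soc. 39 (2007).

\bibitem[KKK]{KKK} M. Kashiwara, T. Kawai and T. Kimura,
{\it Foundations of algebraic analysis}, Princeton University Press,
1986.

\bibitem[KM]{KM} A. Kechris and B. Miller, {\it Topics in orbit
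equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

\bibitem[LS]{LS} R. Lee and R. H. Szczarba, {\it On the homology and
cohomology of congruence subgroups}, Invent. Math. 33 (1976).

\bibitem[Mi]{Mi} J. Milnor, {\it Introduction to algebraic $K$-theory},
Princeton University Press, 1971.

\bibitem[Mo1]{Mo1} P. Morain, {\it Geometric families of multiple
elliptic Gamma functions and arithmetic applications, I},
arXiv:2510.16515.

\bibitem[Mo2]{Mo2} P. Morain, {\it Geometric families of multiple
elliptic Gamma functions and arithmetic applications, II},
arXiv:2602.06561.

\bibitem[Ms]{Ms} G. D. Mostow, {\it Self-adjoint groups}, Ann. of Math.
62 (1955).

\bibitem[Na]{Na} A. Narukawa, {\it The modular properties and the
integral representations of the multiple elliptic gamma functions},
Adv. Math. 189 (2004).

\bibitem[Re]{Re} M. Reeder, {\it The Steinberg module and the cohomology
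of arithmetic groups}, J. Algebra 141 (1991).

\bibitem[SV]{SV} R. Sharifi and A. Venkatesh, {\it Eisenstein cocycles
in motivic cohomology}, Compositio Math. 160 (2024).

\bibitem[So]{So} D. Solomon, {\it Algebraic properties of Shintani's
generating functions: Dedekind sums and cocycles on
$\mathrm{PGL}_2(\Q)$}, Compositio Math. 112 (1998).

\bibitem[Sou]{Sou} C. Soul\'e, {\it The cohomology of $\SL_3(\Z)$},
Topology 17 (1978).

\bibitem[vdK]{vdK} W. van der Kallen, {\it The Schur multipliers of
$\SL(3,\Z)$ and $\SL(4,\Z)$}, Math. Ann. 212 (1974).

\end{thebibliography}

\end{document}
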